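\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand\CC{\mathbb C}\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}\newcommand\ZZ{\mathbb Z}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}
\newcommand\fg{\mathfrak g}\newcommand\fh{\mathfrak h}
\newcommand\fri{\mathfrak i}\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}\newcommand\fp{\mathfrak p}
\newcommand\fr{\mathfrak r}\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\la{\langle}\newcommand\ra{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\proj}{pr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
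\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\begin{document}
\title{Existence of cocompact lattices in Lie groups\\ with a bi-invariant metric of higher index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the weights of a simply-connected solvable Lie group with a bi-invariant metric and a lattice satisfy a Galois condition, whatever the signature of the metric. Conversely, every system of weights satisfying this condition occurs. For generalised oscillator groups of any rank and signature, the condition is equivalent to the existence of a lattice. We then determine all simply-connected Lie groups with a bi-invariant metric of index at most $3$ that have a cocompact lattice, assuming neither indecomposability nor solvability. The answer involves Salem numbers, and its proof uses Baker's theorem.
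\end{abstract}

\section{Introduction}

By a theorem of Baues and Globke \cite{BG}, a compact pseudo-Riemannian manifold with a transitive connected solvable group of isometries is the quotient of a solvable Lie group with bi-invariant metric by a lattice. To know which manifolds arise, one has to decide which simply-connected groups of this kind contain a lattice. Throughout, a lattice is a discrete cocompact subgroup, and the index of a metric is its number of negative squares.

For index $1$ the question was answered by Medina and Revoy \cite{MR}, and the lattices were described by Fischer \cite{F}. The work closest to ours is that of Kath \cite{K}, who settled the case of indecomposable groups of index $2$. Her criterion is in terms of Salem numbers if the centre is one-dimensional. If the centre is two-dimensional, it says that the parameters of the group lie in a lattice. The four-dimensional group of index $2$ was studied further in \cite{GK}. Globke and Nikolayevsky \cite{GN} used the Gelfond--Schneider theorem to exclude lattices in some groups with a bi-invariant Einstein metric. Metric Lie algebras of index $3$ were classified by Kath and Olbrich \cite{KO1}, but we know of no determination of the corresponding groups with lattices. There is also Auslander's criterion for general solvable groups \cite{Au}. It asks for a suitable rational form of the nilshadow, and our task is to decide when such a form exists.

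We begin with arbitrary index. Let $\fn$ be the nilradical of the Lie algebra $\fg$ of $G$. The metric identifies $\fz=\fn^\perp$ with the dual of $\fl=\fg/\fn$. So a weight $\lambda$ of $\fg$ gives both a character $e^\lambda$ of $\fl$ and a point $[\lambda]$ of the projective space of $\fz_\CC$. We prove that, if $G$ has a lattice, the pairs $([\lambda],e^\lambda)$ are permuted by the Galois group for suitable rational structures (Theorem~\ref{T1}). We call such weights \emph{arithmetic}. A converse holds for the groups of \emph{oscillator type}, a class that contains all solvable groups in \cite{MR} and \cite{K} (Theorem~\ref{T2}). As a result we know exactly which systems of weights belong to compact quotients, in all signatures (Corollary~\ref{C1}). Both of Kath's criteria are instances of arithmeticity.

Theorem~\ref{T3} and Proposition~\ref{Pns} then give an explicit answer for all simply-connected groups of index at most $3$. Up to index $2$, a solvable group has a lattice if and only if its weights are arithmetic. In index $3$ this fails, and there are also two exceptional families attached to Salem numbers of degree $4$ and $6$.

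Beyond index $3$, for groups that are not of oscillator type, we obtain only the necessary condition. Subsection~\ref{S4} explains the difficulty. In index $4$ there are already nilpotent groups without a lattice. For unbounded index, the problem contains the question of which real nilpotent Lie algebras have a rational form.

\section{Solvable Lie groups with bi-invariant metric}

\subsection{Basic facts}

Unless we say otherwise, $G$ is a simply-connected solvable Lie group with bi-invariant metric, and $(\fg,\la\cdot,\cdot\ra)$ is its metric Lie algebra. Fix a Cartan subalgebra $\fh$. Then
\[
\fg=\fh\oplus V,\qquad V=\fh^\perp,\qquad V_\CC=\bigoplus_{\lambda\ne0}\fg_\lambda ,
\]
where the $\fg_\lambda$ are the generalised weight spaces of $\fh$. We put $\fg_0=\fh_\CC$. The spaces $\fg_\lambda$ and $\fg_\mu$ are orthogonal unless $\lambda+\mu=0$. Let $\Delta$ be the multiset in which each $\lambda\neq0$ occurs $\dim\fg_\lambda$ times. It satisfies $\Delta=-\Delta=\bar\Delta$.

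The nilradical $\fn$ contains $[\fg,\fg]\supset V$. By Lie's theorem the weights can be viewed as linear forms on $\fl:=\fg/\fn$, and they span $\fl_\CC^*$. The space $\fz:=\fn^\perp\cong\fl^*$ is central. Hence it lies in $\fh\cap\fn$ and is isotropic. In particular, $k:=\dim\fl$ is at most the index of $\fh$. We regard weights also as elements of $\fz_\CC$.

For $t\in\fl$ (or $t\in\fg$) let $\rho(t)$ be the skew derivation of $\fg$ that acts on $\fg_\lambda$ by $\lambda(t)$. For $w\in\fh$ put $\nu(w):=(\ad w-\rho(w))|_V$. This map is skew and nilpotent, and
\begin{equation}\label{E1}
\la[x,y],w\ra=\la\rho(w)x,y\ra+\la\nu(w)x,y\ra,\qquad x,y\in V,\ w\in\fh .
\end{equation}
The space $V$ is an orthogonal sum of \emph{blocks}, one for each set $\{\pm\lambda,\pm\bar\lambda\}$. The index of a block is $\dim\fg_\lambda$ for real $\lambda$, is even for imaginary $\lambda$, and is $2\dim\fg_\lambda$ otherwise.

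We say that $\fg$ is of \emph{oscillator type} if $\nu=0$ and $[V,V]\subset\fh$. Then
\begin{equation}\label{E2}
[w,x]=\rho(w)x,\qquad [x,y]=\la\rho(\cdot)x,y\ra\in\fz,\qquad x,y\in V,\ w\in\fh .
\end{equation}
Conversely, take a nilpotent metric Lie algebra $\fh$, a central isotropic subspace $\fz$, and a faithful semisimple orthogonal module $V$ of $\fh/\fz^\perp$ without zero weight. Then (\ref{E2}) defines a metric Lie algebra of oscillator type. If $\fh$ is abelian, we call it a \emph{generalised oscillator algebra}.

\subsection{The nilshadow}

The nilshadow $\fu$ of $\fg$ is the vector space $\fg$ with the bracket
\[
[x,y]_\fu=[x,y]-\rho(x)y+\rho(y)x .
\]
It is a nilpotent Lie algebra, and each $\rho(t)$ is a derivation of it. The two brackets agree on $\fh$ and on $\fn$. For $x\in\fn$ we have $[w,x]_\fu=(\ad w-\rho(w))x$.

A \emph{rational form} of a real vector space or Lie algebra is a $\QQ$-subspace or $\QQ$-subalgebra spanned by a real basis. It defines a semilinear action of $\Aut(\CC)$ on the complexification. A complex subspace is defined over $\QQ$ if and only if it is invariant under this action.

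\begin{pr}[{Auslander \cite[Ch.~III, \S6]{Au}, see also \cite[\S3]{Bo}}]\label{PA}
The group $G$ has a lattice if and only if there are a rational form $\fu_\QQ$ of $\fu$ in which $\fn$ is rational, and a lattice $\Lambda$ of $\fl$ contained in $\fl_\QQ:=\fu_\QQ/\fn_\QQ$, such that every $e^{\rho(t)}$, $t\in\Lambda$, preserves $\fu_\QQ$ and has an integral characteristic polynomial.
\end{pr}

Usually one asks for integral matrices. This is equivalent, since the maps $e^{\rho(t)}$ generate a ring that is a finitely generated $\ZZ$-module. For $k=0$ the proposition is Malcev's criterion \cite{Mal}.

\subsection{Metric Lie algebras of index at most 3}

We use the language of quadratic extensions \cite{KO1}, but not the classification obtained there. Let $\fh$ be a nilpotent metric Lie algebra of index at most $3$. Let $\fz$ be a central isotropic subspace of dimension $k$, and put $\fl=\fh/\fz^\perp$.

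Choose $\fri$ maximal among the isotropic ideals containing $\fz$. If a nilpotent Lie algebra acts non-trivially by nilpotent skew maps, then it kills a non-zero isotropic vector: take one in the last non-zero term of the descending series of the module. So by maximality $\fa:=\fri^\perp/\fri$ is definite, and $\fh$ acts trivially on it. The Lie algebra $\fb:=\fh/\fri^\perp$ has dimension at most $3$, so it is abelian or Heisenberg. Choose a Witt decomposition $\fh=\fb^*\oplus\fa\oplus\fb$ with $\fb^*=\fri$. Invariance of the metric gives $[\fri^\perp,\fri^\perp]=0$ and
\begin{equation}\label{E3}
\begin{gathered}
[w,w']=\gamma(w,w',\cdot)+\alpha(w,w')+[w,w']_\fb,\\
[w,a]=-\la a,\alpha(w,\cdot)\ra,\qquad [w,\xi]=\ad^*(w)\xi
\end{gathered}
\end{equation}
for $w,w'\in\fb$, $a\in\fa$, $\xi\in\fb^*$. Here $\alpha:\bigwedge^2\fb\to\fa$ and $\gamma\in\bigwedge^3\fb^*$. The kernel $\fk$ of $\fb\to\fl$ contains $[\fb,\fb]$, because $\fz$ is central.

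We attach a semidefinite quadratic form $\Phi$ to $(\fh,\fz)$.
\begin{itemize}
\item If $k=3$, it is the form $\Phi(t\wedge t')=\la[t,t'],[t,t']\ra$ on $\bigwedge^2\fl$.
\item If $k=2$ and $\dim\fb=3$, let $X$ span $\fk$, and let $\Phi(t)=\la\alpha(t,X),\alpha(t,X)\ra$ on $\fl$. By (\ref{E3}), the map $(\ad t)^2$ on $\fz^\perp/\fz$ is $\Phi(t)$ times a fixed map of rank one. This describes $\Phi$ intrinsically up to a factor.
\item In all other cases $\Phi=0$.
\end{itemize}
A form is \emph{projectively rational} if it is a real multiple of a rational one.

\begin{lm}\label{L1}
Let $\fl_\QQ$ be a rational form of $\fl$. There is a rational form of $\fh$ in which $\fz$ and $\fz^\perp$ are rational and which induces $\fl_\QQ$ if and only if $\Phi$ is projectively rational for $\fl_\QQ$. It can then be chosen so that $\fz_\QQ=c\,\fl_\QQ^*$ for some real $c\ne0$. If $k=2$ and $\fh$ is non-abelian of index $2$, every such rational form has this last property.
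\end{lm}

\begin{proof}
Suppose the rational form exists. For $k=2$, the description of $\Phi$ by $(\ad t)^2$ shows that it is projectively rational. For $k=3$, choose a rational volume form on $\fl$ and define $\Psi:\bigwedge^2\fl\to\fl$ by $\la\alpha(\beta),\alpha(t,t')\ra=\mathrm{vol}(\Psi\beta,t,t')$. The map
\[
\fl\times\textstyle\bigwedge^2\fl\to\fz,\qquad (t,t'\wedge t'')\mapsto[t,[t',t'']]
\]
is rational, and it vanishes at $(t,\beta)$ exactly when $t\wedge\Psi\beta=0$. Hence $\Psi^\sigma\beta\in\CC\Psi\beta$ for all complex $\beta$ and all $\sigma\in\Aut(\CC)$. This forces $\Psi^\sigma\in\CC\Psi$, so $\Phi$ is projectively rational.

If $k=2$ and $\fh$ is non-abelian of index $2$, then $\fb=\fl$ and $\alpha\neq0$. For a basis $t_1,t_2$ of $\fl_\QQ$, the rational isomorphism $\fl\to\fz$, $t\mapsto[t,[t_1,t_2]]$, is a multiple of $t\mapsto\mathrm{vol}(t,\cdot)$. This proves the last assertion.

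Now let $\Phi$ be projectively rational. We first find a rational form $\fb_\QQ$ inducing $\fl_\QQ$ such that the form $\la\alpha,\alpha\ra$ on $\bigwedge^2\fb$ is $c$ times a rational form, with $c\ne0$. This is clear if $\dim\fb\le2$ or $k=3$.

Let $\dim\fb=3$ and $k=2$. Lift a basis of $\fl_\QQ$ to $w_1,w_2\in\fb$. If $\fb$ is Heisenberg, put $w_3=[w_1,w_2]_\fb$. Changing the Witt decomposition so as to absorb $\alpha(w_1,w_2)$ into $w_3$, we get $\alpha(w_1,w_2)=0$. If $\fb$ is abelian, change the lifts by multiples of $X$ so that $\alpha(w_1,w_2)\perp\alpha(\fb,X)$, and let $w_3$ be a suitable multiple of $X$. In both cases $w_1,w_2,w_3$ span the required form.

Let $\dim\fb=3$ and $k\le1$. Choose a line $\fk'$ with $[\fb,\fb]\subset\fk'\subset\fk$. Its annihilator $\fz'\supset\fz$ is a central isotropic plane, with a form $\Phi'$ on $\fb/\fk'$. As $\Phi'$ is semidefinite, there is a $\Phi'$-orthogonal basis $t_1,t_2$ with $t_2\in\fk/\fk'$ and $t_1$ mapping to a generator of $\fl_\QQ$. Rescaling $t_2$ makes $\Phi'$ projectively rational, and the previous case applies to $\fz'$.

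Next we deal with $\gamma$, which vanishes unless $\dim\fb=3$. If $\alpha=0$, we choose $c$ so that $\gamma/c$ is rational. Otherwise we may number the basis so that $\alpha(w_2,w_3)\ne0$ and the dual vector $w_1^*$ is central. For $b\in\fa$, replace $w_1$ by $w_1+b-\frac12\la b,b\ra w_1^*$ and each $a\in\fa$ by $a-\la a,b\ra w_1^*$. This keeps $\alpha$ and adds $\la\alpha(w_2,w_3),b\ra$ to $\gamma(w_1,w_2,w_3)$. So we can achieve $\gamma=0$.

Finally, $\ker\alpha$ is rational, being the radical of $\la\alpha,\alpha\ra$. Let $\fa_\QQ$ be the sum of $\alpha(\bigwedge^2\fb_\QQ)$ and any rational form of its orthogonal complement. By (\ref{E3}), $c\,\fb_\QQ^*\oplus\fa_\QQ\oplus\fb_\QQ$ is a rational form of $\fh$ with the stated properties.
\end{proof}

We return to the solvable Lie algebra $\fg$.

\begin{lm}\label{L2}
If $V$ has index at most $1$, then $\fg$ is of oscillator type. Suppose that $\fg$ has index at most $3$ and is not of oscillator type. Then $k=1$, $V$ has index $2$, $[V,V]\subset\fh$ and $\nu\ne0$. Moreover, $\fh=\RR z\oplus\fa_0\oplus\RR t$ is abelian, where $\fz=\RR z$, $\la z,t\ra=1$, and $\fa_0=\{z,t\}^\perp$ is positive definite. Either $\nu(\fa_0)=0$, or $\nu(a)=\ell(a)N'$ for $a\in\fa_0$, with a linear form $\ell$ and a map $N'$ of rank $2$.
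\end{lm}

\begin{proof}
Put $W=V\cap[\fu,\fu]_\fu=\nu(\fh)V+\proj_V[V,V]$. Then $\fg$ is of oscillator type if and only if $W=0$. Suppose $W\ne0$, and let $P\subset W$ be the last non-zero intersection of $V$ with a term of the lower central series of $\fu$. Then $\nu(\fh)P=0$ and $\proj_V[V,P]=0$, so $P\perp W$. Thus $P$ is isotropic and $\rho$-invariant.

If $V$ had index at most $1$, then $P_\CC=\fg_\lambda$ would be a line with $\lambda$ real, and all weights other than $\pm\lambda$ would be imaginary. Then $\nu(\fh)\fg_\lambda=0$, and $\lambda$ is not a sum of two elements of $\Delta$. This contradicts $P\subset W$.

So if $\fg$ has index at most $3$, then $V$ has index $2$, $\fh$ has index $1$, and $k=1$. By (\ref{E3}), $\fh$ is abelian. The nilpotent metric Lie algebra $\fm=\fn/\fz\cong\fa_0\oplus V$ has index $2$. If it is abelian, then $\nu(\fa_0)=0$ and $[V,V]\subset\fh$.

Otherwise (\ref{E3}) shows that the $3$-form $\la[\cdot,\cdot],\cdot\ra$ of $\fm$ is $A\wedge e_1\wedge e_2$. Here $e_1,e_2$ span an isotropic plane $P'$, and $A\perp P'$ is non-isotropic. The semisimple skew map $\rho(t)$ preserves $[\fm,\fm]=\RR A\oplus P'$ and its radical $P'$. So after changing $A$ modulo $P'$ we have $\rho(t)A=0$, that is, $A\in\fa_0$. Since $P'\cap\fa_0=0$, we have $P'\subset V$. Hence the $3$-form vanishes on $V$, and $\nu(a)=\la A,a\ra\, e_1\wedge e_2$. In both cases $[V,V]\subset\fh$, and therefore $\nu\ne0$.
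\end{proof}

\section{Existence of lattices}

\subsection{Groups of arbitrary index}

Let $\Lambda$ be a lattice in $\fl$ and let $\fz_\QQ$ be a rational form of $\fz\cong\fl^*$. We do not require $\fz_\QQ$ to be dual to $\QQ\Lambda$. For $\lambda\in\Delta$ put $[\lambda]=\CC\lambda\in\mathbb P(\fz_\CC)$ and $\chi_\lambda=e^\lambda|_\Lambda$. The group $\Aut(\CC)$ acts on $\mathbb P(\fz_\CC)$ through $\fz_\QQ$, and on characters of $\Lambda$ by composition.

\begin{de}
The multiset $\Delta$ is \emph{arithmetic with respect to} $(\Lambda,\fz_\QQ)$ if all $\chi_\lambda$ take values in the algebraic integers and the multiset of pairs $([\lambda],\chi_\lambda)$, $\lambda\in\Delta$, is invariant under $\Aut(\CC)$. It is \emph{arithmetic} if this holds for some $(\Lambda,\fz_\QQ)$.
\end{de}

The points $[\lambda]$ are then algebraic, and the property passes to sublattices of $\Lambda$. For $k=1$ it says that $e^{\rho(t)}$ has an integral characteristic polynomial for some $t\ne0$. If all weights are imaginary, it says that $\Delta\subset2\pi i\Lambda^*$ for some $\Lambda$. Indeed, by Kronecker's theorem an algebraic integer whose conjugates all have modulus one is a root of unity. For the converse take $\fz_\QQ=\QQ\Lambda^*$.

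\begin{theo}\label{T1}
Let $G$ be a simply-connected solvable Lie group with a bi-invariant metric of any signature. If $G$ has a lattice, then $\Delta$ is arithmetic. More precisely, if $\fu_\QQ$ and $\Lambda$ are as in Proposition~\ref{PA}, then $\fz$ is rational and $\Delta$ is arithmetic with respect to $(\Lambda,\fz\cap\fu_\QQ)$.
\end{theo}

Neither the metric nor the decomposition $\fh\oplus V$ need be rational. We therefore have to recover $\fz$ from the pair $(\fu,\fn)$ alone, and the next lemma does this.

The Lie algebra $\fu$ acts on the non-degenerate space $\fm=\fn/\fz$ by nilpotent skew maps. Put $\fm^1=\fm$, $\fm^{j+1}=[\fu,\fm^j]_\fu$, $\fm_0=0$ and $\fm_j=\{x\in\fm\mid[\fu,x]_\fu\subset\fm_{j-1}\}$. These spaces are $\rho$-invariant, and $\fm_j=(\fm^{j+1})^\perp$. We view $V$ as a subspace of $\fm$.

\begin{lm}\label{L3}
Let $Z$ be the intersection of $\fn_\CC$ with the centre of $\fu_\CC$. Let $Y$ be the span of all $x\in\fn_\CC$ for which $[\fu_\CC,x]_\fu$ is contained in $Z$ and has dimension at most one. Then
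\[
Z\subset\fh_\CC,\qquad Y=Z\oplus(V\cap\fm_1)_\CC,\qquad [\fu_\CC,Y]_\fu=\fz_\CC .
\]
\end{lm}

\begin{proof}
If $\lambda\ne0$ and $x\in\fg_\lambda$ commutes with $\fg_{-\lambda}$, then $[\fh,x]=0$ by (\ref{E1}), so $x=0$. Since $Z$ is $\rho$-invariant, it follows that $Z\subset\fh_\CC$.

The space $Z_2=\{x\in\fn_\CC\mid[\fu_\CC,x]_\fu\subset Z\}$ is $\rho$-invariant too. Let $x\in Z_2$ have weight components $x_\lambda$. Then $[\fg_\mu,x_\lambda]_\fu=0$ unless $\mu=-\lambda$. In particular, $\nu(\fh)x_\lambda=0$ for $\lambda\ne0$. So (\ref{E1}) gives $[x_\lambda,y]=\la x_\lambda,y\ra\lambda$ for $y\in\fg_{-\lambda}$. Hence $Z_2\cap V_\CC=(V\cap\fm_1)_\CC$ and
\[
[\fu_\CC,x]_\fu=[\fh_\CC,x_0]+\Span\{\lambda\ne0\mid x_\lambda\ne0\}.
\]
The first summand has even dimension, because $\ad x_0$ is skew on $\fh_\CC$. So if the sum has dimension at most one, then $x_0\in Z$. On the other hand, each $x_\lambda$ with $\lambda\neq0$ belongs to $Y$. This proves the formula for $Y$. It also shows that $[\fu_\CC,Y]_\fu$ is spanned by the weights of $\fm_1$.

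Suppose these weights vanish on $t\in\fl_\CC$. Then $\rho(t)$ vanishes on $\fm_1$, on its dual $\fn/(\fz+[\fu,\fn]_\fu)$, on $\fz$ and on $\fu/\fn$. Being semisimple, it vanishes on $\fu/[\fu,\fu]_\fu$, and hence on the nilpotent Lie algebra $\fu$. Thus $t=0$, and the weights of $\fm_1$ span $\fz_\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The definition of $Y$ involves only $\fu$ and $\fn$, so $Y$ is invariant under $\Aut(\CC)$. By Lemma~\ref{L3}, $\fz$ is rational. Hence so are all $\fm_j$ and $\fm^j$.

Let $x,y\in\fn$ represent elements of $\fm_j$ and $\fm^j$ respectively. For $w\in\fg$ we have
\[
\la[x,y],w\ra=\la[w,x]_\fu,y\ra+\la\rho(w)x,y\ra=\la\rho(w)x,y\ra ,
\]
because $\fm_{j-1}\perp\fm^j$. So the bracket induces a rational bilinear map
\[
\beta:X\times\fm^j\to\fz,\qquad \beta(x,y)=\la\rho(\cdot)x,y\ra,\qquad X:=\fm_j/\fm_{j-1}.
\]
Since $(\fm^j)^\perp=\fm_{j-1}$, for $x=\sum x_\lambda\in X_\CC$ we get $\beta(x,\fm^j_\CC)=\Span\{\lambda\mid x_\lambda\ne0\}$.

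For a line $p\subset\fz_\CC$ and a character $\chi$ of $\Lambda$ put
\[
X_{p,\chi}=\{x\in X_\CC\mid\beta(x,\fm^j_\CC)\subset p,\ \ e^{\rho(t)}x=\chi(t)x\text{ for all }t\in\Lambda\}.
\]
Its dimension is the number of non-zero weights $\lambda$ of $X$ with $([\lambda],\chi_\lambda)=(p,\chi)$, plus the multiplicity of the zero weight if $\chi=1$. Each $\sigma\in\Aut(\CC)$ maps $X_{p,\chi}$ onto $X_{\sigma p,\sigma\chi}$. Summing over $j$ gives the invariance of the multiset of pairs. The values $\chi_\lambda(t)$ are algebraic integers by Proposition~\ref{PA}.
\end{proof}

\begin{theo}\label{T2}
Let $\fg$ be of oscillator type, of any signature. Then $G$ has a lattice if and only if there are a rational form of $\fh$ in which $\fz$ and $\fh\cap\fn$ are rational, and a lattice $\Lambda\subset\fl_\QQ=\fh_\QQ/(\fh\cap\fn)_\QQ$ of $\fl$, such that $\Delta$ is arithmetic with respect to $(\Lambda,\fz_\QQ)$.
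\end{theo}

The construction below extends a lemma of Kath and Olbrich on a single symplectic form \cite[Section~7]{KO2}, which is also the tool in \cite{K}.

\begin{proof}
Let $G$ have a lattice, and choose $\fu_\QQ$ and $\Lambda$ as in Proposition~\ref{PA}. By (\ref{E2}) we have $V\subset\fm_1$, so $Y=Z\oplus V_\CC$. The centraliser of $Y$ in $\fu_\CC$ is $\fh_\CC$. Thus $\fh$ is rational, and Theorem~\ref{T1} gives the rest.

For the converse we use that $[\fh,V]_\fu=0$. By Proposition~\ref{PA}, it suffices to find a rational form $V_\QQ$ that is invariant under $e^{\rho(\Lambda)}$ and satisfies $[V_\QQ,V_\QQ]\subset\fz_\QQ$.

Let $\mathcal X$ be the set of pairs $([\lambda],\chi_\lambda)$, and let $E$ be the algebra of $\Aut(\CC)$-equivariant maps $\mathcal X\to\CC$. It is a product of number fields, one for each orbit, and $E\otimes\CC=\CC^{\mathcal X}$. Let $a\in E$ act on $\fg_\lambda$ by $a([\lambda],\chi_\lambda)$. This makes $V$ a module over $E_\RR=E\otimes\RR$. The adjoint of $a$ is $a^*$, where $*$ is the involution induced by $(p,\chi)\mapsto(p,\chi^{-1})$. For $t\in\Lambda$, the map $e^{\rho(t)}|_V$ is given by the integral element $(p,\chi)\mapsto\chi(t)$ of $E$.

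Take a basis $z_1,\dots,z_k$ of $\fz_\QQ$. Write $\lambda=c_\lambda\sum_j e_j([\lambda])z_j$, normalised so that the first non-zero $e_j([\lambda])$ equals $1$. Then $e_j=e_j^*\in E$. Let $C$ act on $\fg_\lambda$ by $c_\lambda$. Since $c_{-\lambda}=-c_\lambda$ and $c_{\bar\lambda}=\bar c_\lambda$, the form $\omega=\la C\cdot,\cdot\ra$ is a real symplectic form on $V$. It satisfies
\[
\omega(ax,y)=\omega(x,a^*y),\qquad [x,y]=\sum_j\omega(e_jx,y)z_j .
\]
So we only need an $E$-invariant rational form of $V$ on which $\omega$ is rational.

Let $F$ be a minimal $*$-invariant ideal of $E$. The summands $FV$ are mutually $\omega$-orthogonal. Each is a free $F_\RR$-module, since the multiplicities of the pairs are invariant under $\Aut(\CC)$ and $*$. On $FV$ write $\omega=\mathrm{tr}_{F_\RR/\RR}\circ H$, where $H$ is a non-degenerate skew-Hermitian form over $F_\RR$.

If $*$ is trivial on $F$, then $H$ is alternating, and we take the $F$-span of a symplectic basis. Otherwise $H$ has an orthogonal basis $v_1,\dots,v_n$, and the elements $d_j=H(v_j,v_j)$ are invertible with $d_j^*=-d_j$. Replacing $v_j$ by $av_j$, with $a=a^*\in F_\RR$ close to $1$, replaces $d_j$ by $a^2d_j$. These values fill a neighbourhood of $d_j$ in $\{d\in F_\RR\mid d^*=-d\}$, and the elements of $F$ are dense in this space. So we can arrange $d_j\in F$, and we take the $F$-span of the $v_j$.
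\end{proof}

\begin{co}\label{C1}
A generalised oscillator group has a lattice if and only if $\Delta$ is arithmetic. A finite spanning multiset $\Delta=-\Delta=\bar\Delta$ in $\fl^*_\CC\setminus\{0\}$ is the system of weights of a solvable group with a bi-invariant metric and a lattice if and only if it is arithmetic.
\end{co}

\begin{proof}
If $\fh$ is abelian, any rational forms of $\fz$ and $\fl$ are induced by one of $\fh$. Every $\Delta$ as in the statement belongs to a generalised oscillator algebra, with $V$ a sum of copies of $\RR^{1,1}$, $\RR^2$ and $\RR^{2,2}$. Now apply Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

\subsection{Solvable groups of index at most 3}

We say that an algebraic integer $r>1$ is of \emph{type} $d$ if its conjugates are $r$, $1/r$ and $2d$ numbers of modulus one. For $d\ge1$ these are the Salem numbers of degree $2d+2$. For $d=0$ they are the quadratic units $r>1$ of norm $1$. Let $\Phi$ be the quadratic form of $(\fh,\fz)$.

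\begin{theo}\label{T3}
Let $G$ be a simply-connected solvable Lie group with a bi-invariant metric of index at most $3$, and let $k=\dim\fg/\fn$. Exactly one of the following cases occurs.
\begin{enumerate}
\item $k=0$. Then $G$ has a lattice.
\item $k=1$. Then $G$ has a lattice if and only if there is $t\ne0$ in $\fl$ such that $e^{\rho(t)}$ has an integral characteristic polynomial and, in case $\nu\ne0$ and $\Delta$ contains a real weight $\lambda$, the number $e^{\lambda(t)}$ is quadratic over $\QQ$.
\item $k\in\{2,3\}$ and $V$ is positive definite. Then $G$ has a lattice if and only if $i\Delta$ generates a lattice in $\fl^*$ and $\Phi$ is projectively rational for the dual lattice.
\item $k=2$ and $V$ has index $1$, so that $\Delta=\{\pm\lambda_0,\pm i\mu_1,\dots,\pm i\mu_q\}$ with $\lambda_0,\mu_j\in\fl^*$. Then $G$ has a lattice if and only if there are a basis $t_1,t_2$ of $\fl$, an integer $0\le d\le q$ and a numbering of the $\mu_j$ such that
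\begin{itemize}
\item[(i)] $\lambda_0(t_1)=0$, and $r=e^{\lambda_0(t_2)}$ is of type $d$, with non-real conjugates $e^{\pm i\mu_j(t_2)}$, $1\le j\le d$;
\item[(ii)] $\mu_j(t_1)\in2\pi\ZZ$ for all $j$, and $\mu_j(t_2)\in2\pi\ZZ$ for $j>d$;
\end{itemize}
and one of the following holds:
\begin{itemize}
\item[(a)] $\mu_1(t_1)=\dots=\mu_d(t_1)=0$;
\item[(b)] $\fh$ is abelian, $d=1$, no $\mu_j$ vanishes on $t_1$, and $\mu_2,\dots,\mu_q$ are proportional;
\item[(c)] $\fh$ is abelian, $d=q=2$, and no $\mu_j$ vanishes on $t_1$.
\end{itemize}
\end{enumerate}
\end{theo}

For item 4 we need Baker's theorem \cite{Ba}: logarithms of algebraic numbers that are linearly independent over $\QQ$ are linearly independent over $\bar\QQ$. We combine it with an observation of Salem \cite{Sa}.

\begin{lm}\label{L4}
If $e^{\pm i\theta_1},\dots,e^{\pm i\theta_d}$ are the non-real conjugates of a Salem number $r$, then $\pi,\theta_1,\dots,\theta_d$ are linearly independent over $\bar\QQ$.
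\end{lm}

\begin{proof}
Suppose $\prod_l e^{in_l\theta_l}=1$ with $n_l\in\ZZ$. Apply an automorphism sending $e^{i\theta_j}$ to $r$. The other factors keep modulus one, so $n_j=0$. This gives independence over $\QQ$, and Baker's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The list of cases is complete because $k$ is at most the index of $\fh$. By Lemma~\ref{L2}, $\fg$ is of oscillator type except when $k=1$ and $\nu\ne0$. Items 1 and 3, and item 2 for $\nu=0$, therefore follow from Theorem~\ref{T2}, Lemma~\ref{L1} and the remarks preceding Theorem~\ref{T1}.

\medskip\noindent\emph{Item 2 for $\nu\neq0$.}
We use the notation of Lemma~\ref{L2}. The maps $\nu(w)$ vanish on definite blocks and on blocks with $\dim\fg_\lambda=1$. So there is a block $V'$ of index $2$ on which $\nu\ne0$, and its orthogonal complement $V''$ in $V$ is positive definite. The weight $\lambda$ of $V'$ is either real with $\dim\fg_\lambda=2$, or imaginary.

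Suppose $G$ has a lattice, and scale $t$ so that it generates $\Lambda$. The characteristic polynomial of $e^{\rho(t)}$ is integral. Let $\lambda$ be real and put $r=e^{\lambda(t)}$. We have $0\ne V\cap[\fu,\fu]_\fu\subset V'$. So the eigenvalues of $e^{\rho(t)}$ on the rational subspace $[\fu,\fu]_\fu$ lie in $\{1,r,1/r\}$ and are not all equal to $1$. Hence the unit $r$ is quadratic.

Conversely, let $t$ be as in item 2. By Kronecker's theorem we may replace $t$ by a multiple so that all eigenvalues of $e^{\rho(t)}$ of modulus one equal $1$. We normalise $z$ by $\la z,t\ra=1$, and put $S=\rho(t)$ and $N=\nu(t)$. Let $K=\QQ(e^{\lambda(t)})$ if $\lambda$ is real, and $K=\QQ(i)$ otherwise. Choose $0\ne J\in K$ with $\bar J=-J$, where the bar denotes the non-trivial automorphism. We identify $K_\RR$ with $\RR[S|_{V'}]$ in such a way that on $V'$ we have $S=cJ$ with $c\in\RR$, and $e^S\in K$. The metric of $V'$ is $\frac12(H+\bar H)$ for a Hermitian form $H$ over $K_\RR$, and the maps $\nu(w)$ are skew-Hermitian.

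There is a $K_\RR$-basis $f_0,f_1,\dots,f_s,f_\infty$ of $V'$ with $\nu(\fh)f_0=0$ in which the only non-zero products are $H(f_0,f_\infty)=H(f_\infty,f_0)=H(f_j,f_j)=1$, $1\le j\le s$. For imaginary $\lambda$ this holds because $H$ has one negative square and $\nu(\fh)$ kills an isotropic vector. For real $\lambda$, take a real basis $x_1,x_2$ of $\fg_\lambda$ with $\nu(\fh)x_2=0$ and the dual basis $y_1,y_2$ of $\fg_{-\lambda}$. Then let $s=0$, and let $f_0$ and $f_\infty$ be suitable multiples of $x_2+y_1$ and $x_1+y_2$.

In such a basis each $\nu(w)$ has the form
\[
f_0\mapsto0,\qquad f_j\mapsto-H(f_j,b)f_0,\qquad f_\infty\mapsto b+\beta Jf_0,
\]
with $b\in\Span_{K_\RR}\{f_1,\dots,f_s\}$ and $\beta\in\RR$. Consider $N$. If $b\ne0$, we achieve $\beta=0$ by replacing $f_\infty$ with $f_\infty+\xi b-\frac12|\xi|^2H(b,b)f_0$ for a suitable imaginary $\xi$ and adjusting the $f_j$. After rescaling $f_0$ and $f_\infty$ we may then assume that $b=f_1$ and $\beta=0$, or that $b=0$ and $\beta\in\{0,\pm1\}$. The map $N'$ has real rank $2$, so for it $b=0$. Rescaling $\ell$, we may assume $\beta=1$ for $N'$. Thus $N'N=0$, and both $N$ and $N'$ preserve the $K$-span $V'_K$ of the basis.

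If $\nu(\fa_0)\neq0$, write $\ell=\kappa\la A,\cdot\ra$ with $A\in\fa_0$, $\ell(A)=1$ and $\kappa>0$. Otherwise put $\ell=0$, $A=0$, $N'=0$ and $\kappa=1$. By (\ref{E1}),
\[
[x,y]=\la(S+N)x,y\ra z+\kappa\la N'x,y\ra A,\qquad x,y\in V.
\]
On $V'$ let $P=\kappa^{-1/2}(1+S^{-1}N)^{-1/2}$, defined by the finite binomial series. It is self-adjoint and commutes with $S$, $N$ and $N'$. For $x,y\in V'$ we obtain
\[
[Px,Py]=\la Jx,y\ra\,c\kappa^{-1}z+\la N'x,y\ra A .
\]
Let $\fu_\QQ$ be spanned by $t$, $c\kappa^{-1}z$, $A$, a basis of $\ker\ell\subset\fa_0$, the set $PV'_K$, and a symplectic basis of $V''$ for the form $\kappa c^{-1}\la S\cdot,\cdot\ra$. This is a rational form of $\fu$ in which $\fn$ is rational, and it is invariant under $e^S$. So $G$ has a lattice by Proposition~\ref{PA}.

\medskip\noindent\emph{Item 4.}
Here $\fh$ has index $2$ and $\Phi=0$. By Theorem~\ref{T2} and Lemma~\ref{L1}, $G$ has a lattice if and only if $\Delta$ is arithmetic for some $(\Lambda,\fz_\QQ)$. In this condition $\fz_\QQ$ is arbitrary if $\fh$ is abelian, and is a multiple of $\QQ\Lambda^*$ otherwise. Put $p_0=[\lambda_0]$, $p_j=[\mu_j]$, $\chi_0=\chi_{\lambda_0}$ and $\chi_j=\chi_{i\mu_j}$.

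Suppose $\Delta$ is arithmetic. Shrinking $\Lambda$, we may assume that every $\chi_j$ of finite order is trivial. The values of $\chi_0$ are units of bounded degree, and the conjugates of a value $u$ are $u^{\pm1}$ or have modulus one. So $\chi_0(\Lambda)$ is discrete in $\RR_{>0}$, hence infinite cyclic. Choose a basis $t_1,t_2$ of $\Lambda$ with $\lambda_0(t_1)=0$ and $r:=\chi_0(t_2)>1$. As $r$ is a unit, $1/r$ is one of its conjugates, so $r$ is of some type $d$.

The character $\chi_0$ occurs once, and hence so does each of its conjugates. We may number the weights so that these conjugates are $\chi_0^{\pm1},\dots,\chi_d^{\pm1}$. The other characters are trivial by Kronecker's theorem. This proves (i) and (ii). Moreover, $\Aut(\CC)$ permutes $p_0,\dots,p_d$ transitively, and each point occurs equally often in this list. It also preserves the set $\{p_j\mid j>d\}$.

Consider the coordinate $x([\mu])=\mu(t_2)/\mu(t_1)$ on $\mathbb P(\fz_\CC)$, and put $x_j=x(p_j)$. Then $x_0=\infty$, and $x_j\in\QQ\cup\{\infty\}$ for $j>d$. By Lemma~\ref{L4}, the number $1$ and the finite ones among $x_1,\dots,x_d$ are linearly independent over $\bar\QQ$.

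Assume that (a) fails. Then one of $x_1,\dots,x_d$ is finite, so the corresponding point occurs only once in the list. Hence $p_0,\dots,p_d$ are distinct and $x_1,\dots,x_d$ are all finite. The point $p_0$ is rational for $\QQ\Lambda^*$ but not for $\fz_\QQ$, so $\fh$ is abelian. No $p_j$ with $j>d$ equals $p_0$. Otherwise its conjugate $p_1$ would also be of this form, whereas $x_1$ is transcendental. So no $\mu_j$ vanishes on $t_1$.

Choose a second coordinate $y$, defined over $\bar\QQ$ with respect to $\fz_\QQ$, with $y(p_0)=\infty$. Then $x=Ay+B$ for some $A,B\in\CC$, and all $y(p_j)$ with $j\geq1$ are algebraic. Therefore
\[
x_j-x_l\in\bar\QQ\cdot A\qquad\text{for all }1\le j,l\le q .
\]
If $d\ge2$ and $q\ge3$, then $x_1-x_3$ and $x_2-x_3$ are linearly independent over $\bar\QQ$, a contradiction. So $d\ge2$ leads to (c). If $d=1$ and $j\geq2$, then $x_1-x_2$ is transcendental and $x_j-x_2$ is rational. Hence $x_j=x_2$, which is (b).

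Conversely, assume (i) and (ii), and put $\Lambda=\ZZ t_1+\ZZ t_2$. In case (a) take $\fz_\QQ=\QQ\Lambda^*$. All $p_j$ are then rational and $p_0=\dots=p_d$, so $\Delta$ is arithmetic. In cases (b) and (c), the points $p_j$ take at most three values, all real, and $p_0,\dots,p_d$ are distinct from each other and from the remaining point by Lemma~\ref{L4}. So there is a real projective coordinate $y$ with
\[
y(p_j)=\chi_j(t_2)+\chi_j(t_2)^{-1}\quad(j\le d),\qquad y(p_j)=0\quad(j>d).
\]
For a rational form $\fz_\QQ$ in which $y$ is rational, $\Delta$ is arithmetic.
\end{proof}

In index at most $2$ we have $\nu=0$ and $\Phi=0$, and item 4 does not occur. This gives the following form of Kath's theorems, now including decomposable groups.

\begin{co}
A simply-connected solvable Lie group with a bi-invariant metric of index at most $2$ has a lattice if and only if its weights are arithmetic.
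\end{co}

\begin{ex}
In index $3$ the corollary is false. In (\ref{E3}) take $\fb=\fl=\RR^3$, $\gamma=0$ and $\Phi=\diag(1,1,\pi)$. Let $V=\RR^6$ have the weights $\pm ie_j^*$, $j=1,2,3$. These are arithmetic, but by item 3 there is no lattice.
\end{ex}

\begin{ex}
Let $r$ be a quartic Salem number with conjugates $e^{\pm i\theta}$, and put $L=\ln r$. We write linear forms on $\fl=\RR^2$ as pairs, and take $\lambda_0=(0,L)$.

First let $\mu_1=(2\pi,\theta)$, $\mu_2=(2\pi,0)$ and $\mu_3=(2\pi,2\pi)$. All $e^{\rho(t)}$, $t\in\ZZ^2$, have integral characteristic polynomials. Nevertheless there is no lattice. Cases (b) and (c) are excluded for every basis, because the three $\mu_j$ are pairwise non-proportional. In case (a) we would have $d=0$, since no $\mu_j$ is proportional to $\lambda_0$. But the $\mu_j$ do not lie in a lattice.

Now let $q=2$, $\mu_1=(2\pi,\theta+2\pi n)$ with $n\in\ZZ$, and $\mu_2=(2\pi,0)$. For abelian $\fh$ there is a lattice by (b). For non-abelian $\fh$ we need (a) with $d=0$ in some basis. Since $\lambda_0=L(\mu_1-\mu_2)/(\theta+2\pi n)$, this makes $y_n=\pi L/(\theta+2\pi n)$ the logarithm of an algebraic number. The same then holds for $y_n\theta/\pi=L-2ny_n$.

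The six exponentials theorem \cite{Wa} says that if $u_1,u_2$ and $v_1,v_2,v_3$ are two $\QQ$-linearly independent families, then some $e^{u_jv_l}$ is transcendental. Apply it to $1,\theta/\pi$ and $i\pi,y_n,y_{n'}$. It shows that for non-abelian $\fh$ at most one value of $n$ gives a lattice. So case (b) is not contained in case (a).
\end{ex}

\subsection{Non-solvable groups of index at most 3}

A simply-connected Lie group with bi-invariant metric is an orthogonal product $S\times G'$, where $S$ is semisimple and $\fg'$ has no simple ideals \cite{KO1}.

\begin{pr}\label{Pns}
Let $G=S\times G'$ have index at most $3$. If $G'$ is not solvable, then $G$ has a lattice. If $G'$ is solvable, then $G$ has a lattice if and only if $G'$ has one.
\end{pr}

\begin{proof}
The group $S$ has a lattice by Borel's theorem \cite{B}. Let $G'$ be solvable and suppose $G$ has a lattice. Its image modulo the compact factors of $S$ is again a lattice. In a connected Lie group whose Levi subgroup has no compact factors, a lattice meets the radical in a lattice (\cite{W}, see also \cite{Ge}). So $G'$ has a lattice.

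It remains to find a lattice in $G'$ when the radical $\fr$ of $\fg'$ is proper. The ideal $\fr^\perp\cong(\fg'/\fr)^*$ is a semisimple $\fg'$-module. A complement of $\fr^\perp\cap\fr$ in it is a semisimple ideal, and hence zero. So $\fr^\perp\subset\fr$ is isotropic. It follows that a Levi subalgebra $\mathfrak s$ has dimension $3$, and that $\fa=\fr/\fr^\perp$ is positive definite and abelian. As an $\mathfrak s$-module, $\fr=\mathfrak s^*\oplus\fa$. Its centre contains $\mathfrak s^*$, and $[a,a'](s)=\la sa,a'\ra$.

If $\mathfrak s=\mathfrak{sl}(2,\RR)$, it acts trivially on $\fa$, and $\fr$ is abelian. Take the norm one group of an order in an indefinite quaternion division algebra over $\QQ$. Its preimage in $\widetilde{\mathrm{SL}}(2,\RR)$ is a lattice and preserves a lattice in $\fr$. Their semidirect product is a lattice in $G'$.

If $\mathfrak s=\mathfrak{su}(2)$, then $\fa$ is an orthogonal sum of spaces of harmonic polynomials on $\RR^3$ and realifications of symmetric powers of $\CC^2$. Each of these has a basis in which the standard basis of $\mathfrak{su}(2)$ acts by rational matrices and the given invariant inner product is rational. So $\fr$ has a rational form. The corresponding lattice in the radical is cocompact in $G'$.
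\end{proof}

\subsection{Beyond index 3}\label{S4}

Item 1 of Theorem~\ref{T3} does not extend to index $4$. In particular, the rational form of $\fh$ in Theorem~\ref{T2} need not exist.

\begin{ex}
Let $\fb$ be abelian with basis $x_1,x_2,y_1,y_2$. Let $\fa$ have an orthogonal basis $A_{jl}$, $j,l\in\{1,2\}$, of unit vectors, except that $\la A_{22},A_{22}\ra=\tau>0$. Put $\gamma=0$, $\alpha(x_j,y_l)=A_{jl}$ and $\alpha(x_1,x_2)=\alpha(y_1,y_2)=0$. Since $\la\alpha\wedge\alpha\ra=0$, formulas (\ref{E3}) define a nilpotent metric Lie algebra $\fh$ \cite{KO1}. It has dimension $12$ and index $4$. We claim that it has no rational form if $\tau$ is transcendental.

We have $\fb=\fh/[\fh,\fh]$ and $\fa=[\fh,\fh]/[\fh,[\fh,\fh]]$. The only decomposable lines in $\ker\alpha$ are those of $x_1\wedge x_2$ and $y_1\wedge y_2$. So for any rational form, the planes $\Span\{x_1,x_2\}$ and $\Span\{y_1,y_2\}$ are defined over $\bar\QQ$. For $t=ux_1+vx_2$ we have
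\[
[t,[t,y_1]]=-(u^2+v^2)y_1^*,\qquad [t,[t,y_2]]=-(u^2+\tau v^2)y_2^* .
\]
Thus $(\ad t)^2$ fails to be injective on the second plane exactly when $u/v\in\{\pm i,\pm i\sqrt\tau\}$. These four points are then algebraic, and so is their cross ratio $(1-\sqrt\tau)^2/(1+\sqrt\tau)^2$. Hence $\tau$ is algebraic.
\end{ex}

A criterion for all indices would have to decide the existence of rational forms of arbitrary nilpotent Lie algebras, even if one fixes the weights up to multiplicity.

\begin{pr}
To each real nilpotent Lie algebra $\fp$ one can associate explicitly a solvable group $G$ with bi-invariant metric, with $k=1$ and only the weights $\pm\lambda$, $\lambda$ real, such that $G$ has a lattice if and only if $\fp$ has a rational form.
\end{pr}

\begin{proof}
Let $\fp$ have class $n$, and let $M$ be the quotient of its enveloping algebra by the $(n+1)$-st power of the augmentation ideal. This is a faithful nilpotent module \cite{Bi}. Let $t$ act on $M\otimes\RR^2$ by $1\otimes\diag(1,-1)$, and put $\mathfrak q=(\fp\oplus\RR t)\ltimes(M\otimes\RR^2)$. Let $\fg=\mathfrak q\ltimes\mathfrak q^*$ with the metric given by the dual pairing. Then
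\[
\fh=(\fp\oplus\RR t)\oplus(\fp\oplus\RR t)^*,\qquad V=(M\otimes\RR^2)\oplus(M\otimes\RR^2)^* .
\]

Suppose $G$ has a lattice, and let $s$ generate $\Lambda$. Then $\fh$ and $V$ are the kernel and the image of $e^{\rho(s)}-1$. So they are rational in $\fu$, and $\fp\cong\fh/\ker\nu$ has a rational form.

Conversely, a rational form of $\fp$ induces one of $M$. Choose $t_0>0$ and a basis of $\RR^2$ in which $\exp(t_0\diag(1,-1))$ has the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In this basis $\sqrt5\diag(1,-1)$ is rational. Let $V_\QQ$ be the resulting rational form of $V$. Then $\fp_\QQ$, $\fp_\QQ^*$, $t_0t$, $\sqrt5\,t^*$ and $V_\QQ$ span a rational form of $\fu$ as required in Proposition~\ref{PA}, with $\Lambda=\ZZ t_0t$.
\end{proof}

\begin{thebibliography}{KO2}
\bibitem[Au]{Au} L.~Auslander, \emph{An exposition of the structure of solvmanifolds. I}, Bull. Amer. Math. Soc. 79 (1973), 227--261.
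\bibitem[Ba]{Ba} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.
\bibitem[BG]{BG} O.~Baues, W.~Globke, \emph{Rigidity of compact pseudo-Riemannian homogeneous spaces for solvable Lie groups}, Int. Math. Res. Not. (2018), 3199--3223.
\bibitem[Bi]{Bi} G.~Birkhoff, \emph{Representability of Lie algebras and Lie groups by matrices}, Ann. of Math. 38 (1937), 526--532.
\bibitem[Bo]{Bo} C.~Bock, \emph{On low-dimensional solvmanifolds}, arXiv:0903.2926.
\bibitem[B]{B} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.
\bibitem[F]{F} M.~Fischer, \emph{Lattices of oscillator groups}, J. Lie Theory 27 (2017), 85--110.
\bibitem[GK]{GK} B.~Galiay, I.~Kath, \emph{Lattices in the four-dimensional split oscillator group}, arXiv:2103.14618.
\bibitem[Ge]{Ge} A.~Geng, \emph{When are radicals of Lie groups lattice-hereditary?}, arXiv:1501.04216.
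\bibitem[GN]{GN} W.~Globke, Y.~Nikolayevsky, \emph{Compact pseudo-Riemannian homogeneous Einstein manifolds of low dimension}, arXiv:1611.08662.
\bibitem[K]{K} I.~Kath, \emph{Existence of cocompact lattices in Lie groups with a bi-invariant metric of index 2}, arXiv:1802.06539.
\bibitem[KO1]{KO1} I.~Kath, M.~Olbrich, \emph{Metric Lie algebras and quadratic extensions}, Transform. Groups 11 (2006), 87--131.
\bibitem[KO2]{KO2} I.~Kath, M.~Olbrich, \emph{Compact quotients of Cahen--Wallach spaces}, Mem. Amer. Math. Soc. 262 (2019).
\bibitem[Ma]{Mal} A.~I.~Malcev, \emph{On a class of homogeneous spaces}, Amer. Math. Soc. Transl. 39 (1951).
\bibitem[MR]{MR} A.~Medina, Ph.~Revoy, \emph{Les groupes oscillateurs et leurs r\'eseaux}, Manuscripta Math. 52 (1985), 81--95.
\bibitem[Sa]{Sa} R.~Salem, \emph{Algebraic Numbers and Fourier Analysis}, Heath, Boston, 1963.
\bibitem[Wa]{Wa} M.~Waldschmidt, \emph{Diophantine Approximation on Linear Algebraic Groups}, Springer, 2000.
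\bibitem[W]{W} H.-C.~Wang, \emph{On the deformations of lattice in a Lie group}, Amer. J. Math. 85 (1963), 189--212.
\end{thebibliography}
\end{document}
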